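\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.76,0.8}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Noise-induced periodicity and a global limit cycle\\ in a dissipative mean-field model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the McKean--Vlasov limit of double-well diffusions coupled through a mean field that dissipates at rate $\alpha$. For any noise $\sigma$ below the critical noise of the reversible model, and for small $\alpha$, we prove that there is exactly one periodic orbit. It attracts all solutions, with at most one exception for each initial law. At weak coupling the oscillations are created by the noise, and we locate both ends of the window in which they occur: the upper end is the critical noise, and the lower end is $\sigma^2\sim 1/(2\log(1/\alpha))$.
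\end{abstract}

\section{Introduction}

A large population of noisy units can oscillate as a whole although no unit oscillates when left alone. The noise itself may be the cause. Simulations of many mean-field systems show a rhythm that is absent at weak noise, appears at intermediate noise and is destroyed by strong noise; see \cite{lens,gp}. In the infinite volume limit such a rhythm is a periodic orbit of a nonlinear Fokker--Planck equation, that is, of an infinite dimensional dynamical system.

The existing proofs mostly rest on a reduction to finitely many variables. The reduction is exact for Gaussian models \cite{Sc1,thf} and for the dissipative Curie--Weiss model \cite{dfr}. In other models the interaction dominates the local dynamics and keeps the law close to a known profile, so that a cycle of a reduced system survives \cite{Sc2,gppp,LP1,LP2,LP3}. Small cycles have also been obtained by Hopf bifurcation \cite{ctv}. Outside the exactly reducible cases these results are local. They provide a periodic solution and, in the strongest versions \cite{LP2,LP3}, its stability under small perturbations.

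Collet, Dai Pra and Formentin \cite{cdf} proposed a general mechanism: when the interaction potential of a reversible model is made to dissipate, a ferromagnetic phase transition should turn into periodic behavior. Their test case consists of diffusions in a double well. Here the moment equations do not close, and the laws need not be close to Gaussian. They analyzed the noiseless equation and a Gaussian approximation. For the actual equation with noise they reported simulations, and left open both the existence of periodic solutions and the role of the noise. A related network is studied by similar means in \cite{macf}. In this paper we treat the actual equation of \cite{cdf}, and establish the following.
\begin{itemize}
\item The phase transition does turn into a rhythm. With weak dissipation, every solution converges to equilibrium above the critical noise. Below it there is a \emph{unique} periodic orbit, which attracts all solutions apart from a negligible family.
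\item At weak coupling the rhythm is \emph{induced by the noise}. As the noise grows, the system passes from global convergence to oscillation and back to global convergence. Both thresholds are determined asymptotically. The lower one comes from barrier crossing, which a Gaussian approximation does not see.
\item For \emph{every} dissipation and every noise, periodic solutions exist once the coupling is large enough. When dissipation and noise are not both small, we find the required coupling up to a constant factor.
\end{itemize}

The proofs use no invariant manifold. They combine the order preserving property of the diffusion with a balance of free energy. Several ingredients have precedents. Relaxation cycles of finite dimensional monotone systems with slow negative feedback were constructed by Gedeon and Sontag \cite{gs} and by Gedeon \cite{ged}. Control of a driven double-well Fokker--Planck equation through its dissipation appears in \cite{hnv}, where the mean is prescribed. The matching of a slow time scale with the Kramers time underlies self-induced stochastic resonance for a single unit \cite{mve}.

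Section \ref{model} recalls the model, and Section \ref{main} contains the results. They are proved in Section \ref{proofs}. Four technical lemmas are deferred to the Appendix.

\section{The dissipative model}\label{model}

\subsection{Particle system and macroscopic limit}

Let $\alpha,\theta,\sigma>0$. The particle system of \cite{cdf} is
\[
dx_i=(x_i-x_i^3-\mu)\,dt+\sigma\,dw_i,\qquad d\mu=-\alpha\mu\,dt-\theta\,d\Big(\frac1N\sum_{i=1}^Nx_i\Big),
\]
where the $w_i$ are independent Brownian motions. As $N\to\infty$ chaos propagates, and the empirical mean is replaced by $m(t)=\E[x(t)]$; see \cite[Section 3.1]{cdf}. In the variables $h=-\mu$ and $z=m+\mu/\theta$, the limit equation reads
\begin{equation}\label{macro}
dx=(x-x^3+h)\,dt+\sigma\,dB,\qquad h=\theta(m-z),\qquad \dot z=\frac{\alpha}{\theta}\,h .
\end{equation}
Its state is $(q_t,z(t))$, where $q_t$ is the law of $x(t)$. Let $W_1$ be the Wasserstein distance on the laws with finite first moment, and measure the distance between states by $W_1(q,q')+|z-z'|$. Driving two solutions with the same noise gives
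\begin{equation}\label{gronwall}
\operatorname{dist}(t)\le e^{(1+\theta+\alpha)t}\operatorname{dist}(0).
\end{equation}
Hence the well-posedness proved in \cite{cdf} extends to all initial laws with finite first moment, and ``every solution'' refers to this class. The equation is invariant under the reflection $(x,z)\mapsto(-x,-z)$. Periodic solutions are understood to be nonconstant.

\subsection{The reference model}

Put $D=\sigma^2/2$ and $U(x)=x^4/4-x^2/2$. For $a\in\R$ define
\[
\pi_a(dx)\propto e^{-(U(x)-ax)/D}dx,\qquad M(a)=\int x\,d\pi_a,\qquad \zeta(a)=M(a)-\frac a\theta .
\]
The only equilibrium of \eqref{macro} is $(\pi_0,0)$. For $\alpha=0$ the variable $z$ is frozen, and \eqref{macro} is a reversible mean-field ferromagnet in the external field $-\theta z$. Its stationary laws are the $\pi_h$ with $\zeta(h)=z$.

The function $M$ is odd, increasing, analytic and sublinear. Since $U$ is even and $U'$ is convex on $[0,\infty)$, the GHS inequality \cite{emn} states that $M$ is concave on $[0,\infty)$. It is therefore strictly concave there. The slope $M'(0)=D^{-1}\int x^2d\pi_0$ is the second moment of the density proportional to $e^{y^2/2-Dy^4/4}$, so it decreases strictly from $\infty$ to $0$ as $\sigma$ grows. The \emph{critical noise} $\sigma_*=\sigma_*(\theta)$ is defined by
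\[
\theta M'(0)=1 .
\]
For $\sigma<\sigma_*$ the function $\zeta$ increases on an interval $[0,h_f]$ to a value $z_f>0$, and then decreases to $-\infty$. We call $(h_f,z_f)$ the \emph{fold}. For $z\le z_f$, we denote by $h_+(z)$ the solution of $\zeta(h)=z$ in $[h_f,\infty)$.

\section{Main results}\label{main}

\subsection{The window of noise-induced periodicity}

For $\alpha<1$ set
\[
\sigma_K^2=\frac{1}{2\log(1/\alpha)} .
\]
At this noise the Kramers time $e^{1/(2\sigma^2)}$ of the double well equals the dissipation time $1/\alpha$.

\begin{theorem}\label{th:window}
Fix $\theta>0$ and $\eps\in(0,1)$. There are $\alpha_0,c>0$ such that the following holds for $\alpha<\alpha_0$.
\begin{itemize}
\item[(a)] If $\sigma\ge\sigma_*+\eps$, every solution of \eqref{macro} converges to equilibrium.
\item[(b)] If $\sigma^2\ge(1+\eps)\sigma_K^2$ and $\sigma\le\sigma_*-\eps$, then \eqref{macro} has a periodic solution. Moreover, every solution either converges to equilibrium or satisfies $\limsup_{t\to\infty}m(t)\ge c$ and $\liminf_{t\to\infty}m(t)\le-c$.
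\item[(c)] If $\theta<1/6$ and $0<\sigma^2\le(1-\eps)\sigma_K^2$, every solution converges to equilibrium.
\end{itemize}
\end{theorem}

Thus, for $\theta<1/6$, periodic solutions exist precisely when $\sigma$ lies between $\sigma_K$ and $\sigma_*$, up to factors $1+o(1)$ at the two ends.

\subsection{Uniqueness and global attraction of the cycle}

\begin{theorem}\label{th:cycle}
Fix $\theta>0$ and a compact interval $J\subset(0,\sigma_*)$. There is $\alpha_0>0$ such that the following holds for $\alpha<\alpha_0$ and $\sigma\in J$.
\begin{itemize}
\item[(a)] Equation \eqref{macro} has exactly one periodic orbit $\Gamma$, and $\Gamma$ is orbitally stable.
\item[(b)] For every initial law, and for every value of $\mu(0)$ with at most one exception, the distance between the solution and a suitable time shift of $\Gamma$ tends to zero exponentially fast. The exceptional solution, if there is one, converges to equilibrium.
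\item[(c)] The period $T_\alpha$ of $\Gamma$ satisfies
\[
\lim_{\alpha\to0}\alpha T_\alpha=2\theta\int_{-z_f}^{z_f}\frac{dz}{h_+(z)} .
\]
\end{itemize}
\end{theorem}

The exception in (b) cannot be removed: a symmetric initial law with $\mu(0)=0$ gives $h\equiv0$.

\subsection{Arbitrary dissipation}

\begin{theorem}\label{th:any}
There is an absolute constant $C_0$ such that the following holds for all $\alpha,\theta,\sigma>0$.
\begin{itemize}
\item[(a)] If $\theta\ge C_0(1+\alpha+\sigma)$, then \eqref{macro} has a periodic solution.
\item[(b)] If $\theta<\alpha$ or $2\theta M'(0)\le1$, every solution converges to equilibrium.
\end{itemize}
\end{theorem}

The identity $\int(x^4-x^2)\,d\pi_0=D$ gives $M'(0)\le(1+\sqrt D)/D$. So strong noise destroys all oscillations, whatever $\alpha$ and $\theta$ are, as the simulations of \cite{cdf} indicated. Moreover, when $\alpha+\sigma\ge1$, the coupling needed for periodicity is of order $\alpha+\sigma$.

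\begin{remark}
Theorem \ref{th:any}(a) shows that Theorem \ref{th:window}(c) requires some upper bound on $\theta$. We do not claim that $1/6$ is optimal. We do not prove uniqueness of the cycle near the two ends of the window. For $\alpha$ of order one, the range of $\theta$ between the two parts of Theorem \ref{th:any} is not settled here.
\end{remark}

\section{Proofs}\label{proofs}

\subsection{Preliminary estimates}

\paragraph{The driven diffusion} For the moment, regard $h$ as a prescribed continuous field in the first equation of \eqref{macro}. Write $qP^h_{s,t}$ for the law at time $t$ of the diffusion that has law $q$ at time $s$. Solutions driven by the same noise stay ordered, so $qP^h_{s,t}$ is stochastically increasing in $q$ and in $h$. We refer to this as \emph{comparison}. Set
\[
\tau=\frac1D\int_0^\infty\!\!\int_y^\infty e^{(U(y)-U(v))/D}\,dv\,dy .
\]

\begin{lemma}\label{lem:mix}
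\begin{itemize}
\item[(a)] For every field, $W_1(qP^h_{s,t},q'P^h_{s,t})\le C_\sigma e^{-(t-s)/\tau}W_1(q,q')$. The constant $C_\sigma$ does not depend on $h$ and is locally bounded in $\sigma>0$.
\item[(b)] For every $a$ and $f$, $\operatorname{Var}_{\pi_a}(f)\le\tau D\int f'^2\,d\pi_a$.
\item[(c)] The product $\tau\sqrt D$ decreases with $D$. For bounded $D$ we have $\tau\le CD^{-1}e^{1/(4D)}$.
\end{itemize}
\end{lemma}

Given two fields $h^1,h^2$ and one initial law, let $x^{(\lambda)}$ be driven by $\lambda h^1+(1-\lambda)h^2$, and put
\[
k(t,s)=\int_0^1\E\exp\Big(-\int_s^tU''(x^{(\lambda)}(r))\,dr\Big)\,d\lambda>0 .
\]
When $h^1=h^2=a$ and the initial law is $\pi_a$, we write $k(t,s)=k_a(t-s)$.

\begin{lemma}\label{lem:resp}
We have $k(t,s)\le C_\sigma e^{-(t-s)/\tau}$ and $\int_0^\infty k_a=M'(a)$. The laws driven by $h^1$ and $h^2$ satisfy
\[
m^1(t)-m^2(t)=\int_0^tk(t,s)(h^1-h^2)(s)\,ds,\qquad W_1(q^1_t,q^2_t)\le\int_0^tk(t,s)|h^1-h^2|(s)\,ds .
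\]
Suppose that the laws of all $x^{(\lambda)}(s)$ are within $\delta$ of $\pi_a$ in $W_1$, and that both fields are within $\delta$ of $a$ on $[s,t]$. Then $k(t,s)-k_a(t-s)\to0$ as $\delta\to0$, uniformly for $t-s$, $a$ and $\sigma$ in bounded sets.
\end{lemma}

\paragraph{An absorbing set} Let $R^2=2+4\theta+2D$, $A=2\theta R$ and $S(t)=\E[x(t)^2]$. By It\^o's formula, $\dot S\le2(S-S^2+|h|\sqrt S+D)$. Hence
\begin{equation}\label{second}
\dot S\le-S^2\qquad\text{whenever } S\ge R^2\text{ and }|h|\le2\theta\sqrt S .
\end{equation}
In particular, every field with $|h|\le A$ preserves the bound $S\le R^2$, and $\pi_a$ satisfies this bound for $|a|\le A$.

Now return to \eqref{macro}. For $t>0$ all moments are finite, because the drift is cubic. By \eqref{second}, the quantity $\max(\sqrt S,|z|,R)$ does not increase. If $\ell=\limsup\sqrt S$, then $\limsup|z|\le\ell$. It follows that $\ell^4\le(1+2\theta)\ell^2+D$, and so $\ell<R$. Therefore
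\[
\cB=\Big\{(q,z):\int x^2dq\le R^2,\ |z|\le R\Big\}
\]
is forward invariant, and every solution enters it. On $\cB$ we have $|h|\le A$.

Call a time $t$ \emph{regular} if the solution is in $\cB$ at time $t-2$. On $\cB$ we have $\frac d{dt}\E x^{2n}\le C_n-\E x^{2n+2}$. So each moment is bounded after one unit of time in $\cB$, uniformly in $\alpha$ and in bounded $\sigma$. In particular $\dot h$ is bounded at regular times. By Lemmas \ref{lem:mix} and \ref{lem:resp}, a solution with $h(t)\to0$ converges to equilibrium. Hence
\begin{equation}\label{criterion}
\int^\infty h^2\,dt<\infty\quad\Longrightarrow\quad\text{convergence to equilibrium.}
\end{equation}
Comparison with constant fields gives $\limsup|z|\le\limsup|m|\le M(\limsup|h|)$. This yields a small-gain inequality in the spirit of \cite{as}:
\begin{equation}\label{gain}
\limsup|h|\le2\theta M(\limsup|h|).
\end{equation}

\paragraph{Free energy} Let $\cF(q)=D\int\log(dq/d\pi_0)\,dq$ and
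\[
I(t)=D^2\int\Big|\partial_x\log\frac{dq_t}{d\pi_{h(t)}}\Big|^2dq_t .
\]
If $f$ and $f'$ grow at most polynomially, integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{flux}
\Big|\int\big(Df'+(h-U')f\big)\,dq_t\Big|^2\le I(t)\int f^2dq_t .
\end{equation}

\begin{lemma}\label{lem:energy}
For regular times $s<t$,
\begin{equation}\label{energy}
\int_s^tI\ \le\ \cF(q_s)+\frac{h(t)^2}{2\theta}+\frac\alpha\theta\int_s^th^2,\qquad\text{and}\qquad \cF(q_s)+\frac{h(t)^2}{2\theta}\le F_0 .
\end{equation}
The constant $F_0$ depends only on $\theta$ and on an upper bound for $\sigma$.
\end{lemma}

Let $d_H(q,q')=\|\sqrt q-\sqrt{q'}\|_{L^2}$ be the Hellinger distance, and put $\omega(t)=2R\,d_H(q_t,\pi_{h(t)})$. If two laws have second moments at most $R^2$, their means differ by at most $2R\,d_H$. Apply Lemma \ref{lem:mix}(b) to $f=(dq_t/d\pi_h)^{1/2}$, whose variance is at least $d_H^2/2$. Since $z-\zeta(h)=m-M(h)$, we obtain on $\cB$
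\begin{equation}\label{local}
|z-\zeta(h)|\le\omega,\qquad \omega^2\le\Lambda I,\qquad\text{where }\Lambda=2R^2\tau/D .
\end{equation}

\subsection{Proof of Theorem \ref{th:window}(a)}

Here $\gamma=1/\theta-M'(0)$ is bounded below, and $\Lambda$ is bounded above by Lemma \ref{lem:mix}(c). Both bounds are uniform in $\sigma\ge\sigma_*+\eps$. Concavity gives $h\zeta(h)\le-\gamma h^2$, so \eqref{local} yields
\[
\frac{\theta}{2\alpha}\frac{d}{dt}z^2=hz\le-\frac\gamma2h^2+\frac{\Lambda}{2\gamma}I .
\]
Integrate and use \eqref{energy}. If $\alpha\Lambda<\theta\gamma^2$, then $\int^\infty h^2<\infty$, and \eqref{criterion} applies.

\subsection{Proof of Theorem \ref{th:window}(b)}\label{sec:b}

The idea is as follows. By \eqref{energy} and \eqref{local}, the pair $(h,z)$ lies near the curve $z=\zeta(h)$ most of the time. Once the law is close to an outer branch of this curve, comparison keeps it polarized until $z$ approaches the fold. There the only way out is to the opposite branch.

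In this subsection the constants depend only on $\theta$ and $\eps$. For $a>0$, $M(a)$ tends to the largest root of $x^3-x=a$ as $\sigma\to0$. Hence $z_f\ge\zeta(\theta/2)\ge1/2$ for small $\sigma$, and by continuity $z_f\ge c$ for all $\sigma\le\sigma_*-\eps$. Also $\zeta(A)\le-R$, so $h_f<A$, and $h_+(z)\le A$ for $z\ge-R$.

Take $0<\eta\le z_f/8$ and assume that
\begin{equation}\label{hyp}
\alpha\le c_1,\qquad\alpha\tau\le c_1D^2\eta^3,
\end{equation}
where $c_1$ is a small constant. For $\eta=z_f/8$, Lemma \ref{lem:mix}(c) shows that \eqref{hyp} holds when $\alpha\le c\,\sigma^6e^{-1/(2\sigma^2)}$. It therefore holds under the hypotheses of (b) if $\alpha_0$ is small. Call $t$ \emph{good} if $\omega(t)\le\eta$, and \emph{bad} otherwise.

\paragraph{Traps} Define
\[
\cK^+=\Big\{q:\int x\,d(qP^{h_f}_{0,t})\ge M(h_f)-\eta\ \text{ for all }t\ge0\Big\},\qquad
\cT^+=\{(q,z)\in\cB:\ q\in\cK^+,\ z<z_f-\eta\}.
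\]
Let $\cK^-$ and $\cT^-$ be their reflections. The set $\cK^+$ is closed and convex, and it contains $\pi_{h_f}$. By comparison, it is preserved by every field $h\ge h_f$. We need two properties.

\smallskip\noindent(T1) \emph{A solution in $\cT^+$ stays there, with $h>h_f$, until $z$ reaches $z_f-\eta$.} Indeed, on $\cT^+$ we have $h>\theta(M(h_f)-z_f)=h_f$, and such a field preserves $\cK^+$. The level $z_f-\eta$ is reached in finite time, since $\dot z>\alpha h_f/\theta$.

\smallskip\noindent(T2) \emph{If $t$ is regular and good, and $h(t)\ge h_f$, then $q_t\in\cK^+$.} Indeed, Markov kernels contract $d_H$. So the mean of $q_tP^{h_f}_{0,s}$ is within $\eta$ of the mean of $\pi_{h(t)}P^{h_f}_{0,s}$. The latter is at least $M(h_f)$, by comparison.

\paragraph{Passage through the fold} Put $a_1=Dz_f/(2R^2)$. Let $t_0$ be a regular time with $z(t_0)=z_f-\eta$, and let $t_1$ be the first time from $t_0$ on at which $q_t\in\cK^-$. We claim that
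\begin{equation}\label{passage}
t_1-t_0\le\frac{9\theta\eta}{\alpha a_1},\qquad z\ge z_f-2\eta\ \text{ on }[t_0,t_1].
\end{equation}
Consider times $t<t_1$ such that $z\ge z_f-3\eta$ on $[t_0,t]$. If such a time is good, then $\zeta(h)\ge z_f-4\eta\ge z_f/2$. If $h\le0$, this forces $h<-h_f$, and then (T2) gives $q_t\in\cK^-$, which is excluded. So $h>0$. Since $\zeta(h)\le M'(0)h\le R^2h/D$, we conclude that
\begin{equation}\label{goodtimes}
h\ge a_1\quad\text{and}\quad z\le z_f+\eta\qquad\text{at good times.}
\end{equation}
Let $n(t)$ be the measure of the set of bad times in $[t_0,t]$. By \eqref{energy}, \eqref{local} and \eqref{hyp},
\begin{equation}\label{bad}
2A\,n(t)\le\frac{2A\Lambda}{\eta^2}\Big(F_0+\frac\alpha\theta A^2(t-t_0)\Big)\le\frac{\theta\eta}{\alpha}+\frac{a_1}2(t-t_0).
\end{equation}
Consequently
\[
z(t)-z(t_0)\ge\frac\alpha\theta\big(a_1(t-t_0)-2A\,n(t)\big)\ge\frac{\alpha a_1}{2\theta}(t-t_0)-\eta .
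\]
So $z$ never falls below $z_f-2\eta$ before $t_1$, and the restriction on $t$ can be dropped. Together with \eqref{goodtimes}, the last display shows that there is no good time between $t_0+6\theta\eta/(\alpha a_1)$ and $t_1$. Thus $t-t_0\le6\theta\eta/(\alpha a_1)+n(t)$ for all $t<t_1$. Now \eqref{bad} and $a_1\le A$ give \eqref{passage}.

At time $t_1$ the solution is in $\cT^-$. By (T1), \eqref{passage} and symmetry, a solution that visits $\cT^+\cup\cT^-$ at a regular time alternates between the two traps forever. Since $\pm m\ge7z_f/8$ on $\cT^\pm$, it satisfies the second alternative in (b).

\paragraph{Existence of a periodic solution} Let $\Sigma=\{q\in\cK^+:\int x^2dq\le R^2\}$. This set is nonempty, convex and compact in $W_1$. Distribution functions embed it affinely and isometrically in $L^1(\R)$.

Start from $(q,0)$ with $q\in\Sigma$. The variable $z$ increases to $z_f-\eta$, and reaches this level at a regular time because $\alpha\le c_1$. It stays positive during the passage, and then decreases inside $\cT^-$. Let $T(q)$ be its first positive zero. Both at time $0$ and at time $T(q)$ we have $|\dot z|>\alpha h_f/\theta$, so $T$ is continuous by \eqref{gronwall}. Let $\Psi(q)$ be the reflection of $q_{T(q)}$. Then $\Psi$ maps $\Sigma$ continuously into itself, and Schauder's theorem gives a fixed point $q^*$. By symmetry, the solution starting from $(q^*,0)$ has period $2T(q^*)$.

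\paragraph{Solutions that avoid the traps} Suppose that a solution is outside $\cT^+\cup\cT^-$ at all regular times. Let $b=h_+(z_f/2)$. At a good time with $h\ge b$ we would have $q_t\in\cK^+$ and $z\le z_f/2+\eta$, so the solution would be in $\cT^+$. Hence $|h|<b$ at good times.

By concavity, $h\zeta(h)\ge\gamma h^2$ for $|h|\le b$, where now $\gamma=z_f/(2A)$. So $hz\ge\frac\gamma2h^2-\omega^2/(2\gamma)$ at good times. At bad times $hz\ge\frac\gamma2h^2-C\ge\frac\gamma2h^2-C\omega^2/\eta^2$. In both cases
\[
\frac{\theta}{2\alpha}\frac{d}{dt}z^2=hz\ge\frac\gamma2h^2-\frac{C\Lambda}{\eta^2}I .
\]
By \eqref{hyp} we have $C\Lambda\alpha/(\theta\eta^2)\le\gamma/4$. Integrating and using \eqref{energy}, we find
\begin{equation}\label{avoid}
\frac\gamma4\int_s^th^2\le\frac{\theta}{2\alpha}\big(z(t)^2-z(s)^2\big)+\frac{C\Lambda}{\eta^2}\Big(\cF(q_s)+\frac{h(t)^2}{2\theta}\Big).
\end{equation}
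The right side is bounded in $t$, so the solution converges to equilibrium by \eqref{criterion}.

\subsection{Proof of Theorem \ref{th:window}(c)}

The hypothesis says that $\alpha\ge e^{-(1-\eps)/(4D)}$. Both $\alpha$ and $D$ tend to zero with $\alpha_0$, and $o(\cdot)$ refers to this limit. Constants depend only on $\theta$ and $\eps$. All statements concern sufficiently large times of a given solution.

Let $y_0=1/\sqrt3$ and $\hat a=y_0-y_0^3=2/(3\sqrt3)$. For $0\le a\le\hat a$, let $x^\pm(a)$ be the largest root of $x^3-x=\pm a$. Then
\begin{equation}\label{roots}
|x^\pm(a)-1|=\frac{a}{x^\pm(1+x^\pm)}\le\frac65\,a .
\end{equation}
Since $x^+(\hat a)=2/\sqrt3$ and $\theta<1/6$, we can fix $\bar h\in(0,\hat a)$ with $2\theta x^+(\bar h)<\bar h$. For small $D$ we then have $2\theta M(\bar h)<\bar h$. By \eqref{gain} and concavity, eventually $|h|\le\bar h$.

\begin{lemma}\label{lem:wells}
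Let $0<y\le y_0$, $0<a<y-y^3$ and $\delta>0$, and put $\Delta(a,y)=\int_y^{x^-(a)}(v-v^3-a)\,dv$. If $D$ is small enough, then for every initial law and every field with $|h|\le a$ on $[t-D^{-3},t]$,
\[
\PP(|x(t)|\le y)\le e^{-(\Delta(a,y)-\delta)/D}.
\]
\end{lemma}

We use the lemma twice. With $(a,y)=(\bar h,y_0)$ it gives
\begin{equation}\label{rough}
\PP(|x(t)|\le y_0)\le e^{-c/D}.
\end{equation}
Next, $\Delta(a,y)\to1/4$ as $a,y\to0$. So we can fix $y\le1/2$ and $a_2>0$ such that
\begin{equation}\label{fine}
|h|\le a_2\text{ on }[t-D^{-3},t]\quad\Longrightarrow\quad\PP(|x(t)|\le y)\le e^{-(1-\eps/2)/(4D)}=o(\alpha).
\end{equation}

Let $\chi$ be smooth, odd and nondecreasing, with $\chi=1$ on $[y,\infty)$. Put $\phi=c_D\chi$, where $c_D$ is chosen so that $\int_0^\infty(x-\phi)\,d\pi_0=0$. Laplace's method gives $c_D=1+O(D)$. Define
\[
p(t)=\E\,\phi(x(t)),\qquad u=p-z .
\]
Essentially, $p$ is the difference between the masses of the two wells. We have $\dot p=\E[D\phi''+(h-U')\phi']$, so by \eqref{flux}
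\begin{equation}\label{pdot}
\dot u=\dot p-\frac\alpha\theta h,\qquad|\dot p|\le C\,\PP(|x|\le y),\qquad\dot p^2\le C\,I\,\PP(|x|\le y).
\end{equation}

\paragraph{The field becomes small} Fix $\delta>0$, let $L$ be a large constant, and put $a=\sup_{[t-L,t]}|h|$. By \eqref{rough} and the moment bounds, $|x(t-L)|$ lies in a fixed compact subset of $[y_0,\infty)$ with probability close to one. Compare with the constant fields $\pm a$. As $D\to0$, the corresponding diffusions follow the deterministic flows, which attract this compact set to $x^\pm(a)$, uniformly in $a\le\bar h$. So, with probability close to one, $|x(t)|$ is close to the interval $[x^-(a),x^+(a)]$. By \eqref{roots} and $\theta<1/6$, we can choose $L$ so that for small $D$
\[
|h(t)-\theta u(t)|=\theta|m(t)-p(t)|\le\frac15\sup_{[t-L,t]}|h|+\delta .
\]
By \eqref{rough} and \eqref{pdot}, $u$ varies by $o(1)$ on bounded time intervals. Iterating the last inequality $j$ times gives
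\[
\sup_{[t-L,t]}|h|\le\tfrac54\big(\theta|u(t)|+\delta+o(1)\big)+5^{-j}\bar h .
\]
Let $u_0=a_2/(3\theta)$. With $\delta$ small and $j$ large, we obtain
\[
|h-\theta u|\le\frac\theta4(|u|+u_0).
\]
Thus $|h|\le a_2$ when $|u|\le2u_0$. When $|u|\ge u_0$, the field has the sign of $u$ and $|h|\ge\theta u_0/2$.

Suppose that $|u(t)|=u_0$. We claim that $\dot p(t)=o(\alpha)$. If $\alpha\ge D^4$, this follows from \eqref{rough}. Otherwise $|\dot u|\le CD^4$, so $|u|\le2u_0$ on $[t-D^{-3},t]$, and the claim follows from \eqref{fine}. By \eqref{pdot}, $|u|$ is then strictly decreasing at $t$. Hence the solution cannot leave the strip $|u|\le u_0$. Nor can it stay outside forever, since $z$ would diverge. So eventually $|h|\le a_2$, and then \eqref{fine} and \eqref{pdot} give
\begin{equation}\label{psmall}
\dot p^2\le o(\alpha)\,I .
\end{equation}

\paragraph{Local equilibrium in the wells} Write $\pi_0(x)$ for the density of $\pi_0$. The even function
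\[
g(x)=-\frac1{D\pi_0(x)}\int_0^x(v-\phi(v))\pi_0(v)\,dv=\frac1{D\pi_0(x)}\int_x^\infty(v-\phi(v))\pi_0(v)\,dv
\]
solves $Dg'-U'g=\phi-x$. Since $\pi_0$ increases on $[0,1]$, we have $|g|\le C/D$ there.

For $v\ge1/2$ we have $|v-\phi(v)|\le\frac43|U'(v)|+O(D)$, and $U'\pi_0=-D\pi_0'$. For $x\in[y_0,1]$ use the first formula for $g$. The interval $[0,1/2]$ contributes an exponentially small amount, and $\int_{1/2}^x\pi_0\le C\sqrt D\,\pi_0(x)$. For $x\ge1$ use the second formula, together with $\int_x^\infty\pi_0\le C\sqrt D\,\pi_0(x)$. In both cases $|g(x)|\le\frac43+o(1)$. By \eqref{rough}, it follows that $\int g^2dq_t\le5$.

Let $\bar g=\int g\,dq_t$. Inequality \eqref{flux} with $f=g$ reads $|p-m+h\bar g|^2\le5I$. Since $u=p-m+h/\theta$, this means
\[
\big|u-(1/\theta-\bar g)h\big|\le\sqrt{5I},\qquad\text{where }1/\theta-\bar g\ge3 .
\]
So $uh\ge2h^2-\frac54I$ and $|u|\le C(|h|+\sqrt I)$. By \eqref{psmall}, $|u\dot p|\le o(\alpha)h^2+o(1)I$. Therefore
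\[
\frac12\frac d{dt}u^2=u\dot p-\frac\alpha\theta uh\le-\Big(\frac{2\alpha}{\theta}-o(\alpha)\Big)h^2+o(1)\,I .
\]
Integrating and using \eqref{energy}, we get $\int^\infty h^2<\infty$. The conclusion follows from \eqref{criterion}.

\subsection{Proof of Theorem \ref{th:cycle}}

We keep the notation of Section \ref{sec:b}. Constants may now depend on $\theta$ and $J$, but not on $\alpha$ or $\eta$ unless we say so. Let $\rho=\min_J1/\tau$. For each fixed $\eta$, condition \eqref{hyp} holds when $\alpha$ is small. We show that $\Psi$ is a contraction: the outer branches contract by a factor $e^{-c/\alpha}$, while the passage through the fold expands by at most $e^{C\eta/\alpha}$.

\paragraph{Motion along a branch} Put $|\dot q|(t)=\limsup_{s\downarrow0}W_1(q_{t-s},q_t)/s$. After three units of time in $\cB$, the curve $t\mapsto q_t$ is Lipschitz, with
\begin{equation}\label{speed}
|\dot q|\le C .
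\end{equation}
Indeed, \eqref{flux} gives $W_1(q_r,q_{r+s})\le\int_r^{r+s}\sqrt I$. For $s\le1$, average over $r\in[t-1,t]$ and use \eqref{energy}. This yields an $r$ with $W_1(q_r,q_{r+s})\le Cs$. Then apply \eqref{gronwall} to the solution and its shift by $s$.

\begin{lemma}\label{lem:track}
For every $\delta>0$ there is $L$ such that the following holds for small $\alpha$. If a solution lies in $\cB$, with $h\ge h_f$ and $z\le z_f$, on $[t-L,t]$, then
\[
|h(t)-h_+(z(t))|+W_1(q_t,\pi_{h(t)})+|\dot q|(t)\le\delta .
\]
\end{lemma}

\begin{proof}
Suppose that $h\le a\le A$ on $[r-L_0,r]$. Comparison and Lemma \ref{lem:mix}(a) give
\[
h(r)\le a+\theta\big(\zeta(a)-z(r)\big)+Ce^{-\rho L_0}.
\]
If $a\ge h_+(z(t))+\delta$, then $\zeta(a)-z(t)\le-c(\delta)<0$. On $[t-L,t]$ the variable $z$ changes by at most $C\alpha L$. So, for large $L_0$ and small $\alpha$, each window of length $L_0$ lowers the upper bound on $h$ by $\theta c(\delta)/2$. Starting from $a=A$, a bounded number of windows brings the bound down to $h_+(z(t))+\delta$. The lower bound is obtained in the same way, starting from $a=h_f$.

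After increasing $L$, the field is therefore as close as we like to the constant $h_+(z(t))$ on an arbitrarily long final interval. By Lemmas \ref{lem:mix} and \ref{lem:resp}, $W_1(q_r,\pi_{h(r)})$ is then small on a long final interval. By the moment bounds, so is
\[
\dot h=\theta\int(x-x^3)\,d(q_r-\pi_{h(r)})-\alpha h .
\]
Finally, apply the same two lemmas to the solution and a small shift of it. With \eqref{speed}, they give $|\dot q|(t)\le Ce^{-\rho L_1}+C\sup_{[t-L_1-1,t]}|\dot h|$ for $L_1\le L-4$.
\end{proof}

\begin{lemma}\label{lem:contract}
For every $\eta'>0$ there are $C',c'>0$ such that the following holds for small $\alpha$. Let $z'+\eta'\le z''\le z_f-\eta'$. Suppose that two solutions in $\cB$ travel from the level $z=z'$ to the level $z=z''$ with $h\ge h_f$. Let $d(z)$ be the $W_1$ distance between their laws when each of them crosses the level $z$. Then $d(z'')\le C'e^{-c'/\alpha}d(z')$, and the two travel times differ by at most $C'd(z')$.
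\end{lemma}

\begin{proof}
Along the way $c\alpha\le\dot z\le C\alpha$. We proceed in steps. Reset both clocks to $0$ at a level $z_1$, run both solutions for a time $T$, and let $z_2$ be the higher of the two levels reached. Put $w=h^1-h^2$. At time $T$ the levels differ by at most $\frac\alpha\theta\int_0^T|w|$. So the slower solution needs an extra time of at most $C\int_0^T|w|$ to reach $z_2$, and
\begin{equation}\label{step}
d(z_2)\le W_1(q^1_T,q^2_T)+C\,\sup|\dot q|\int_0^T|w| ,
\end{equation}
where the supremum is over the extra time. By \eqref{gronwall} and \eqref{speed}, a step of bounded duration multiplies $d$ by a bounded factor. We use this for a first step, of duration $L\ge3$ as in Lemma \ref{lem:track}, and for a last step that ends at $z''$.

All other steps have a common duration $T$, to be chosen. Let $a=h_+(z_1)$. Since $z_1\le z_f-\eta'$, we have $\theta M'(a)\le1-4\kappa$ for some $\kappa=\kappa(\eta')>0$. By Lemma \ref{lem:resp} there is $\beta=\beta(\eta')\in(0,\rho/2)$ with $\theta\int_0^\infty k_a(r)e^{\beta r}dr\le1-3\kappa$. Take $\delta$ in Lemma \ref{lem:track} small in terms of $T$. Then the kernel of $h^1,h^2$ with initial law $q^1_0$ satisfies
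\[
\theta\int_0^tk(t,s)e^{\beta(t-s)}ds\le1-2\kappa\qquad(t\le T).
\]
Changing first the initial law and then the field, we get
\[
|w(t)|\le Ce^{-\rho t}d(z_1)+\int_0^t\big(\theta k(t,s)+\alpha\big)|w(s)|\,ds .
\]
If $\alpha e^{\beta T}\le\beta\kappa$, it follows that $|w(t)|\le C'e^{-\beta t}d(z_1)$, with $C'$ independent of $T$. Hence also $W_1(q^1_T,q^2_T)\le C'e^{-\beta T}d(z_1)$. Now \eqref{step} gives
\[
d(z_2)\le C'(e^{-\beta T}+\delta)\,d(z_1)\le d(z_1)/2,
\]
provided we choose $T$ large, then $\delta$ small, and then $\alpha$ small.

Each step raises the level by at most $C\alpha T$, so there are at least $c'/\alpha$ steps. The extra times are bounded by the terms of a geometric series.
\end{proof}

\paragraph{Contraction of the return map} Follow the solutions that start from $(q,0)$ and $(q',0)$, with $q,q'\in\Sigma$. We apply Lemma \ref{lem:contract} several times.

From level $0$ to level $z_f/2$, the distance is multiplied by at most $Ce^{-c_2/\alpha}$, where $c_2>0$ does not depend on $\eta$. From $z_f/2$ to $z_f-\eta$, it is multiplied by at most $C(\eta)$.

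Next run both solutions for the time $9\theta\eta/(\alpha a_1)\le C\eta/\alpha$. During this time $|z-z_f|\le C\eta$. So, for small $\eta$, both solutions end up in $\cT^-$ with $z\ge z_f/2$, by \eqref{passage}. By \eqref{gronwall}, their distance grows by a factor of at most $e^{C\eta/\alpha}$.

Let the solution with the larger $z$ run on to the level of the other. By \eqref{speed} this costs a factor $C/\alpha$. The descent to level $0$ costs a bounded factor, by the reflected form of Lemma \ref{lem:contract}. Altogether,
\[
W_1(\Psi(q),\Psi(q'))\le C(\eta)\,\alpha^{-1}e^{(C\eta-c_2)/\alpha}\,W_1(q,q').
\]
Fix $\eta$ with $C\eta<c_2$. For small $\alpha$, the map $\Psi$ is a contraction with ratio $1/2$. The same estimates show that $q\mapsto T(q)$ is Lipschitz.

\paragraph{The periodic orbit} Let $\Gamma$ be the orbit of $(q^*,0)$, where $q^*$ is the unique fixed point of $\Psi$. A solution that visits a trap at a regular time later crosses $\Sigma\times\{0\}$. The iterates of $\Psi$ converge geometrically to $q^*$, and the return times converge geometrically to $T(q^*)$. By \eqref{gronwall} and \eqref{speed}, the solution converges exponentially to a time shift of $\Gamma$. All other solutions converge to equilibrium, by Section \ref{sec:b}. In particular, $\Gamma$ is the only periodic orbit.

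To prove stability, recall that $|z|<R$ on $\Gamma$. By \eqref{second}, solutions that start near $\Gamma$ are in $\cB$ after one unit of time. By Lemma \ref{lem:mix}(a), $\cK^+$ contains the ball of radius $\eta/C_\sigma$ around $\pi_{h_+(0)}$. By Lemma \ref{lem:track}, $q^*$ is in the interior of this ball when $\alpha$ is small. So solutions that start near $\Gamma$ cross $\Sigma\times\{0\}$ near $q^*$ within two periods, and the contraction keeps them near $\Gamma$. This proves (a).

By Lemma \ref{lem:track} and \eqref{passage},
\[
\alpha T(q^*)=\theta\int_0^{z_f}\frac{dz}{h_+(z)}+\theta\int_0^{z_f}\frac{dz}{h_+(-z)}+O(\eta)+o(1)\qquad(\alpha\to0).
\]
Since $\Gamma$ does not depend on $\eta$, this proves (c).

\paragraph{Exceptional solutions decay uniformly} From now on constants may depend on $\eta$. Consider a solution that converges to equilibrium, and let $t_0$ be the first time at which $|z|\le R/2$. As long as $|z|\le R$, inequality \eqref{second} gives $S(t)\le\max(R^2,(t-t_0)^{-1})$. So, for small $\alpha$, the solution is in $\cB$ at time $t_0+1$, and $|z(t_0+3)-z(t_0)|\le C\alpha$.

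The solution avoids the traps. Letting $t\to\infty$ in \eqref{avoid} and \eqref{energy}, we obtain
\[
\frac{z(s)^2}{\alpha}+G(s)\le C\cF(q_s)\quad(s\ge t_0+3),\qquad\text{where }G(s)=\int_s^\infty(h^2+I).
\]
In particular $|z(t_0)|\le C\sqrt\alpha<R/2$, so $t_0=0$.

The potential $U$ is a bounded perturbation of a uniformly convex one. Hence $\pi_0$ satisfies a logarithmic Sobolev inequality \cite[Chapter 5]{bgl}, which gives $\cF(q_s)\le C(h(s)^2+I(s))$. So $G\le-CG'$, and $G(s)\le Ce^{-cs}$. Since $\dot h$ is bounded for $t\ge3$, we conclude that
\begin{equation}\label{decay}
|h(t)|\le C(1+t^{-1/2})e^{-ct}\qquad(t>0),
\end{equation}
with constants that do not depend on $\alpha$ or on the solution.

\paragraph{There is at most one exception} Suppose that two distinct solutions have the same initial law and both converge to equilibrium. Put $w(t)=(h^1-h^2)(t)/(h^1-h^2)(0)$ and $Z(t)=\int_0^tw$. By Lemma \ref{lem:resp},
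\begin{equation}\label{volterra}
w(t)=1+\theta\int_0^tk(t,s)w(s)\,ds-\alpha Z(t).
\end{equation}
By \eqref{decay} and Lemmas \ref{lem:mix} and \ref{lem:resp}, $k(t,s)-k_0(t-s)\to0$ as $t\to\infty$. The convergence is uniform in $\alpha$, in the two solutions and in bounded $t-s$. Moreover $\theta\int_0^\infty k_0=\theta M'(0)>1$, and $k_0(r)\ge e^{-Cr}$ by Jensen's inequality. So there are constants $L\le T_0$ and $\kappa\in(0,1/4]$ such that for $t\ge T_0$
\[
\theta\int_{t-L}^tk(t,s)\,ds\ge1+4\kappa,\qquad\theta k(t,s)\ge\kappa\quad(t-L\le s\le t).
\]

On $[0,T_0]$ we have $|w|\le C$. For small $\alpha$ this gives $1-\alpha Z\ge1/2$ there, and hence $w\ge1/2$ by \eqref{volterra}. Choose a constant $\beta\in(0,\kappa^2/2]$ such that $w>\beta Z$ on $[0,T_0]$, and let $\alpha\le\beta\kappa$.

Suppose that $w(t)=\beta Z(t)$ for a first time $t>T_0$. If $Z(t-L)\ge(1-\kappa)Z(t)$, then \eqref{volterra} gives
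\[
w(t)>\big((1+4\kappa)(1-\kappa)\beta-\alpha\big)Z(t)\ge\beta Z(t).
\]
Otherwise $\int_{t-L}^tw>\kappa Z(t)$, and \eqref{volterra} gives $w(t)>(\kappa^2-\alpha)Z(t)\ge\beta Z(t)$. Both cases are contradictory. Hence $\dot Z>\beta Z$ for all $t$, and $Z\to\infty$. This is impossible, because $Z$ is an affine function of the bounded quantity $z^1-z^2$. The proof of (b) is complete.

\subsection{Proof of Theorem \ref{th:any}}

\paragraph{Part (a)} Let $\eps=(1+\alpha+\sigma)/\theta$ be small. Divide $x$ and $z$ by $\sqrt\theta$, and multiply time by $\theta$. Then \eqref{macro} becomes
\[
dx=\Big(\frac x\theta-x^3+m-z\Big)dt+\frac\sigma\theta\,dB,\qquad\dot z=\frac\alpha\theta(m-z).
\]
Let $Y=x-m$ and $Q=\E Y^4$, and let $Y'$ be an independent copy of $Y$. Since $|a^3-b^3|\ge|a-b|^3/4$,
\[
\operatorname{Cov}(Y^3,x^3)\ge\tfrac1{32}\E(Y-Y')^6\ge\tfrac1{32}Q^{3/2}.
\]
Hence $\dot Q\le4\eps Q+6\eps^2Q^{1/2}-\frac18Q^{3/2}$, and the bound $Q\le(50\eps)^2$ is preserved. Under this bound, and for $|m|\le2$,
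\[
\dot m=m-m^3-z+O(\eps).
\]
In particular the square $|m|,|z|\le2$ is invariant.

Start with $z=0$ and $m\in[1/2,2]$. As long as $z\le1/3$, we have $\dot m>0$ at $m=1/2$. So $z$ increases to $1/3$, and it keeps increasing while $m>z$. The inequality $m>z$ cannot last forever: it would imply $m-z\to0$, and then $\limsup\dot m\le-1/27+O(\eps)<0$. So at some time $m=z=z_1\ge1/3$.

On $[-1/2,z_1]$ we have $m-m^3-z_1\le-1/216$. Hence $m$ reaches $-1/2$ within a bounded time, during which $z$ changes by $O(\eps)$. Afterwards $m\le-1/2$ as long as $z\ge0$. So $z$ returns to $0$ transversally, with $m\in[-2,-1/2]$.

The reflected return map is thus a continuous self-map of the product of $[1/2,2]$ with the set of centered laws that satisfy $Q\le(50\eps)^2$. This product is compact and convex. Schauder's theorem gives a fixed point, and hence a periodic solution.

\paragraph{Part (b)} If $2\theta M'(0)\le1$, then \eqref{gain} and strict concavity give $h\to0$. Now let $\theta<\alpha$. By \eqref{flux} with $f=1$, we have $\dot m^2\le I$. Since $\theta\dot m=\dot h+\alpha h$, inequality \eqref{energy} gives
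\[
\alpha^2\int_s^th^2-\alpha A^2\le\theta^2\int_s^t\dot m^2\le\theta^2F_0+\alpha\theta\int_s^th^2 .
\]
So \eqref{criterion} applies.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:mix}}

We use reflection coupling, as in \cite{eb}. Drive $x\ge x'$ by $B$ and $-B$ until they meet, and by the same noise afterwards. The field cancels in the difference, and $x^3-x'^3\ge(x-x')^3/4$. So, until the meeting time, $(x-x')/2$ is dominated by the zero-field diffusion $Y$ started at $y=(x(0)-x'(0))/2$.

Let $T$ be the hitting time of $0$ by $Y$. Its mean is
\[
\varphi(y)=\frac1D\int_0^y\!\!\int_r^\infty e^{(U(r)-U(v))/D}\,dv\,dr\le\min(\tau,C_\sigma y).
\]
The generator of $Y$ maps $\varphi$ to $-1\le-\varphi/\tau$. With Markov's inequality, this gives
\[
\PP(T>t+1)\le\E[\varphi(Y_t);T>t]\le e^{-t/\tau}\varphi(y).
\]
By \eqref{second}, $\E[Y_1^2]\le R^2$ for every starting point. Hence $\E|x(t+2)-x'(t+2)|\le2Re^{-t/\tau}\varphi(y)$. For times up to $2$, use the same noise for both processes and $U''\ge-1$. This proves (a).

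For a constant field, the coupling gives uniform convergence in total variation at rate $1/\tau$. By reversibility the spectral gap is then at least $1/\tau$, which is (b).

The first claim in (c) follows by rescaling $y$ and $v$ by $D^{1/4}$. For the second, note that $U(y)-U(v)\le1/4$ when $v\ge y\ge0$, and that $\int_y^\infty e^{(U(y)-U(v))/D}dv\le D/U'(y)$ when $y\ge2$.

\subsection{Proof of Lemma \ref{lem:resp}}

The noise is additive, so we may differentiate pathwise:
\[
\partial_\lambda x^{(\lambda)}(t)=\int_0^t\exp\Big(-\int_s^tU''(x^{(\lambda)}(r))\,dr\Big)(h^1-h^2)(s)\,ds .
\]
The exponential is at most $e^{t-s}$. Integrating in $\lambda$ and taking expectations gives the two displayed formulas. The conditional mean of the exponential, given $x^{(\lambda)}(s)=x$, is the derivative in $x$ of the conditional mean of $x^{(\lambda)}(t)$. Lemma \ref{lem:mix}(a) therefore gives the bound on $k$.

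For the continuity statement, couple $x^{(\lambda)}$ with the stationary diffusion $Y$ in the field $a$, optimally at time $s$ and with the same noise afterwards. On $[s,t]$ we have
\[
|x^{(\lambda)}-Y|\le e^{t-s}\big(|x^{(\lambda)}(s)-Y(s)|+(t-s)\delta\big).
\]
So the two exponents are close in probability, while the exponentials are bounded.

Finally, take $h^1=a+\delta$ and $h^2=a$, with initial law $\pi_a$. Letting $t\to\infty$ and then $\delta\to0$ gives $M'(a)=\int_0^\infty k_a$.

\subsection{Proof of Lemma \ref{lem:energy}}

We bound $\cF(q_s)$ by a coupling with change of measure, as in \cite{atw}. Let $Y_0$ have law $\pi_0$ and be independent of everything else. For $r\in[s-1,s]$ set $Y(r)=x(r)+(s-r)(Y_0-x(s-1))$. Then $Y(s-1)=Y_0$ and $Y(s)=x(s)$. The process $Y$ solves the zero-field equation with the additional drift
\[
\xi=U'(Y)-U'(x)+h-(Y_0-x(s-1)).
\]
Girsanov's theorem gives $\cF(q_s)\le\frac14\E\int_{s-1}^s\xi^2$. This is bounded, by the bounds on sixth moments. Together with $|h|\le A$, it gives the second inequality in \eqref{energy}.

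For a constant field $a$, the quantity $\cF(q_t)-a\,m(t)$ equals $D$ times the entropy of $q_t$ relative to $\pi_a$, up to an additive constant. Since $U''$ is bounded below, the entropy dissipation identity \cite[Chapter 11]{ags} states that its decrease over a time interval equals the integral of $I$. So, for a piecewise constant field,
\[
\cF(q_t)+\int_s^tI\le\cF(q_s)+\int_s^th\,\dot m .
\]
Approximate $h$ uniformly on $[s,t]$ by such fields, keeping $q_s$ fixed. The laws converge in $W_1$ with bounded moments, so $\dot m=h+\E[x-x^3]$ converges. Entropy and Fisher information are lower semicontinuous, so the inequality passes to the limit by Fatou's lemma. To conclude, use $\cF\ge0$ and $\theta h\dot m=h\dot h+\alpha h^2$.

\subsection{Proof of Lemma \ref{lem:wells}}

Write $b(x)=x-x^3-a$ and $x^-=x^-(a)$. For $x\ge y$ let $V(x)=\int_{\min(x,x^-)}^{x^-}b$, so that $V(y)=\Delta(a,y)\le1/4$. Fix $x_1\in(y_0,x^-)$ with $V(x_1)\le\delta/4$. Let $Y$ denote the diffusion with drift $b$ and noise $\sigma$. Both $x$ and $-x$ dominate a copy of $Y$ with the same starting point.

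We first show that $|x|$ reaches $[x_1,\infty)$ quickly. Take two independent copies $x,x'$ that start from the same point of $[-y_0,y_0]$, and let $T,T'$ be their exit times from this interval. The drift is increasing in the space variable there, so $(x-x')^2-4Dt$ is a submartingale up to time $T\wedge T'$. Hence $\E[T\wedge T']\le1/(3D)$, and $\PP(T>2/D)^2\le1/6$. For small $D$, the process $Y$ started at $y_0$ reaches $x_1$ within a fixed time with probability at least $1/2$. So, from any point, $|x|$ reaches $[x_1,\infty)$ within time $3/D$ with probability at least $1/4$. The probability that this does not happen within time $D^{-3}$ is at most $e^{-c/D^2}$.

It remains to bound the probability that $Y$, started at $x_1$, hits $y$ within time $D^{-3}$. Let $\beta\in(0,1)$ and $f=e^{\beta V/D}$. Since $x^-$ is a simple root of $b$ and $b>0$ on $[y,x^-)$, we have $b^2\ge cV$ on $[y,x^-]$. On this interval
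\[
Df''+bf'=f\Big(-\beta b'-\beta(1-\beta)\frac{b^2}{D}\Big)\le e^{\beta V/D}\Big(C-\frac{cV}{D}\Big)\le C',
\]
and the left side vanishes for $x>x^-$. By optional stopping, the hitting probability is at most
\[
e^{-\beta\Delta(a,y)/D}\big(e^{\delta/(4D)}+C'D^{-3}\big).
\]
Take $\beta$ close to $1$, and combine the two estimates by the strong Markov property.

\end{document}
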